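\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cc}{\mathsf c}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\GL}{\mathcal E_{\kappa,H}}
\newcommand{\Es}{\mathrm E_{\rm g.st}}
\newcommand{\Hd}{H^1_{\rm div}(\Omega)}
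\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\numberwithin{equation}{section}

\title[Junctions of magnetic barriers]{Junction energies and a three-term expansion for superconductivity along magnetic barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Ginzburg--Landau energy of a planar sample in a piecewise constant applied magnetic field, whose jump curves may meet each other and the boundary. For a large Ginzburg--Landau parameter $\kappa$, and for every intensity $H=b\kappa$ at or above the threshold of bulk superconductivity, we expand the ground state energy up to an error $o(\kappa^{-1})$. The constant term contains a two-dimensional energy for each junction, as predicted by Assaad. The term of order $\kappa^{-1}$ couples the junctions through the magnetic fluxes.
\end{abstract}
\maketitle

\section{Introduction}

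\subsection{Motivation}
A strong magnetic field destroys superconductivity in the bulk of a type II sample before it destroys it at the surface. If the field jumps from a positive to a negative value across a curve, called a magnetic barrier, a second superconducting layer can survive along that curve. Assaad, Kachmar and Persson-Sundqvist \cite{AKP} showed that, to leading order, each layer contributes to the energy in proportion to its length.

The leading order does not see the curvature of the layers, the points where they meet, or the loops that they form. In this paper we compute the next two terms of the energy, in which these features appear.

\subsection{The functional and the geometric setting}
Let $\Omega\subset\R^2$ be a smooth, bounded and simply connected domain. The Ginzburg--Landau functional is
\begin{equation}\label{eq:GL}
\GL(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+\kappa^2H^2|\curl\Ab-B_0|^2\Big)dx.
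\end{equation}
We write $\Es$ for its minimum over $H^1(\Omega;\mathbb C)\times\Hd$, where $\Hd$ consists of the divergence-free $H^1$ fields tangent to $\partial\Omega$. Let $\Fb\in\Hd$ be the field with $\curl\Fb=B_0$.

\begin{assumption}\label{ass:geo}
There is a set $\Sigma$ with $\partial\Omega\subset\Sigma\subset\overline\Omega$, the union of finitely many \emph{edges}, with the following properties.
\begin{enumerate}
\item Each edge is a smooth simple compact arc. It lies in $\partial\Omega$, or meets $\partial\Omega$ at most at its two endpoints. The endpoints are called \emph{vertices}.
\item Edges meet only at common endpoints, and the edges leaving a vertex have distinct unit tangent vectors there.
\item $B_0$ is a non-zero constant on each component (\emph{face}) of $\Omega\setminus\Sigma$.
\end{enumerate}
\end{assumption}

A smooth closed curve is included by marking two auxiliary vertices on it. The setting of \cite{AKP} is the case $B_0=\mathbf 1_{\Omega_1}+a\mathbf 1_{\Omega_2}$ with $a\in[-1,1)\setminus\{0\}$, where the barrier $\Gamma=\partial\Omega_1\cap\partial\Omega_2$ is transverse to $\partial\Omega$ and corners are understood to have non-zero angles. We call it the \emph{two-phase case}.

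\subsection{Earlier results for uniform fields}
Let $B_0=1$, $H=b\kappa$ and $1<b<\Theta_0^{-1}$, where $\Theta_0\approx0.59$ is the de\,Gennes constant. Pan \cite{Pan} found the leading term of $\Es$. Correggi and Rougerie proved that it is given by a one-dimensional problem on this whole interval \cite{CR1}. They then obtained the curvature term, with a remainder $\kappa^{-1}$ times a power of $\log\kappa$ \cite{CR2,CR3}. Correggi and Giacomelli \cite{CG} showed that each corner of $\partial\Omega$ adds a constant to the energy, with remainder $o(1)$. At $b=1$, the leading term is due to Fournais and Kachmar \cite{FK}.

\subsection{Earlier results for magnetic steps}
In the two-phase case the energy is of order $\kappa^2$ when $b<1/|a|$ \cite{AK16}. For $b>1/|a|$, the main theorem of \cite{AKP} states that
\begin{equation}\label{eq:AKP}
\Es=E^{\rm L}_a(b)\kappa+o(\kappa),\qquad \kappa^2\int_\Omega|\psi|^4dx=-2E^{\rm L}_a(b)\kappa+o(\kappa)
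\end{equation}
for minimizers. Here $E_a^{\rm L}(b)$ is a linear combination of the lengths of $\Gamma$ and of $\partial\Omega_j\cap\partial\Omega$.

Assaad \cite{A1,A2} studied the points of $\Gamma\cap\partial\Omega$ for $b>(|a|\Theta_0)^{-1}$, where $E_a^{\rm L}(b)=0$. Under a spectral hypothesis on the angles, she obtained their energy up to $o(1)$. For $1/|a|<b<(|a|\Theta_0)^{-1}$, she predicted in \cite[Section~1.4]{A2} that the remainder in \eqref{eq:AKP} is a sum of curvature integrals and junction energies, up to $o(1)$. We prove this prediction, with the sharp remainder $\mathcal O(\kappa^{-1})$, and we identify the next term.

\subsection{Main results}
\begin{assumption}\label{ass:b}
$H=b\kappa$, where $b\geq1/\min|B_0|$ is fixed.
\end{assumption}
Equality is allowed. We put
\[
\eps=(\kappa H)^{-1/2}=b^{-1/2}\kappa^{-1},\qquad\lambda=b^{-1}\leq\min|B_0|.
\]
Parametrize an oriented edge $\gamma$ by arc length $\tau\in[0,|\gamma|]$. Let $(\gamma',\nu)$ be a direct orthonormal frame, and define the curvature $k=k_\gamma$ by $\gamma''=k\nu$. The reversed edge is $\bar\gamma$. Let $I=\R$ for an interior edge. For a boundary edge, let $I=[0,\infty)$ or $(-\infty,0]$, according as $\nu$ points into or out of $\Omega$. For $t\in I$, let $B(t)$ be the value of $B_0$ on the side of $\gamma$ to which $t\nu$ points. Define
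\begin{equation}\label{eq:1D}
E_\gamma=\inf_{f,\xi}\int_I\Big(f'^2+(\xi+tB)^2f^2-\lambda f^2+\frac\lambda2f^4\Big)dt .
\end{equation}
We call $\gamma$ \emph{active} if $E_\gamma<0$. In that case there is a unique minimizer $(f_\gamma,\xi_\gamma)$ with $f_\gamma>0$ (Section~\ref{sec:flat}). Otherwise we put $f_\gamma=0$. With $V=\xi_\gamma+tB$, let
\begin{gather*}
E'_\gamma=\int_I\Big(t\big(V^2f_\gamma^2-f_\gamma'^2+\lambda f_\gamma^2-\tfrac\lambda2f_\gamma^4\big)-t^2BVf_\gamma^2\Big)dt,\\
E_{\rm mag}=\sum_\gamma|\gamma|\int_I\Big(\int_0^tVf_\gamma^2\Big)^2dt .
\end{gather*}
In sums over $\gamma$, each edge is counted once, with an arbitrary orientation. The following objects are constructed later. None of them depends on $\kappa$.
\begin{itemize}
\item Each edge has a function $W_\gamma(k)$, positively homogeneous of degree two. Each active edge has constants $S_\gamma>0$ and $\alpha_\gamma$. They depend only on $\lambda$, $I$ and $B$; see \eqref{eq:W1} and \eqref{eq:W2}.
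\item Each vertex $v$ has a finite \emph{junction energy} $J_v$. It is the least energy on the tangent cone at $v$ after subtraction of the line energies; see \eqref{eq:Jv}. It depends only on $\lambda$ and on the angles and field values at $v$.
\item The junction problem has a non-empty set $\mathcal M_v$ of minimizers. Each $U\in\mathcal M_v$ has a limiting phase $\theta_\gamma(U)$ along each active edge $\gamma$ leaving $v$. It also has a bending coefficient $\mathcal R_v(U)$, which is linear in the curvatures at $v$; see \eqref{eq:thetaR}.
\end{itemize}
For a family $\Phi=(\Phi_\gamma)$ of real numbers indexed by the active edges, set
\begin{equation}\label{eq:N}
\mathcal N(\Phi)=\inf_{(U_v)\in\prod\mathcal M_v}\Big\{\sum_v\mathcal R_v(U_v)+\sum_{\substack{\gamma:v\to v'\\ \text{active}}}\frac{S_\gamma}{|\gamma|}\dist\big(\theta_{\bar\gamma}(U_{v'})-\theta_\gamma(U_v)-\Phi_\gamma,2\pi\Z\big)^2\Big\}.
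\end{equation}
We evaluate this function at
\[
\Phi^\eps_\gamma=\frac1{\eps^2}\int_\gamma\Fb\cdot dx+\frac{\xi_\gamma|\gamma|}\eps+\alpha_\gamma\int_\gamma k .
\]

\begin{theorem}[Global asymptotics]\label{thm:main}
Under Assumptions~\ref{ass:geo} and~\ref{ass:b}, the function $\mathcal N$ is finite, periodic and Lipschitz continuous. As $\kappa\to+\infty$,
\begin{equation}\label{eq:main}
\begin{aligned}
\Es={}&\frac1\eps\sum_\gamma|\gamma|E_\gamma+\sum_\gamma E_\gamma'\int_\gamma k+\sum_vJ_v\\
&+\eps\Big(\sum_\gamma\int_\gamma W_\gamma(k)-E_{\rm mag}+\mathcal N(\Phi^\eps)\Big)+o(\eps).
\end{aligned}
\end{equation}
Moreover, every minimizer $(\psi,\Ab)$ satisfies
\begin{equation}\label{eq:L4}
\kappa^2\int_\Omega|\psi|^4dx=-2\Es+2\eps E_{\rm mag}+o(\eps).
\end{equation}
\end{theorem}

\noindent\emph{Discussion of Theorem~\ref{thm:main}.} Consider the two-phase case. Let $\beta_a$ be the bottom of the spectrum of the magnetic Laplacian with a straight step \cite{AKP}.
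\begin{itemize}
\item The first term in \eqref{eq:main} is $E^{\rm L}_a(b)\kappa$, and the first line is the expansion predicted in \cite{A2}. No spectral or non-degeneracy hypothesis is imposed on the junctions.
\item The range $b\geq1/|a|$ is the whole range in which $\Es=\mathcal O(\kappa)$. It includes the endpoint $b=1/|a|$, where the bulk has no spectral gap and which is excluded in \eqref{eq:AKP}.
\item It also includes the values $\beta_a^{-1}$ (for $a<0$), $\Theta_0^{-1}$ and $(|a|\Theta_0)^{-1}$ at which a layer disappears, whenever they are at least $1/|a|$. At such a value that layer contributes at order $\kappa^{-1}$, and only where its curvature has the favourable sign; see \eqref{eq:W2}.
\item Each $U_v$ may be multiplied by a constant phase. Hence $\mathcal N(\Phi)$ depends only on the sums of $\Phi$ around cycles of active edges, and it is constant if there is no such cycle. In general the coefficient of $\eps$ has no limit (Remark~\ref{rem:sharp}), so the remainder $\mathcal O(\kappa^{-1})$ after the first line cannot be improved.
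\end{itemize}

Our second result locates the terms of order one. Each junction carries a point mass.

\begin{theorem}[Local asymptotics]\label{thm:loc}
Under the same assumptions, for every $\varphi\in C^2(\R^2)$, minimizers satisfy
\begin{multline*}
\kappa^2\int_\Omega|\psi|^4\varphi\,dx=-2\sum_\gamma\int_\gamma\Big(\frac{E_\gamma}\eps+E_\gamma'k\Big)\varphi-2\sum_vJ_v\,\varphi(v)\\
+\lambda\sum_\gamma\Big(\int_Itf_\gamma^4dt\Big)\int_\gamma\partial_\nu\varphi+o(1).
\end{multline*}
\end{theorem}

\begin{rem}
We do not prove that junction minimizers are unique up to a phase. This is why \eqref{eq:N} contains an infimum. In particular, we do not claim that $\mathcal N$ is non-constant for every network with an active cycle.
\end{rem}

\subsection{Notation}
Positive constants $C,c$ may change from line to line and are independent of $\kappa$. We write $\jt=(1+t^2)^{1/2}$ and $x_-=\max(-x,0)$. The notation $\gamma\ni v$ means that the oriented edge $\gamma$ starts at $v$.

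\subsection{Organization of the paper}
Section~\ref{sec:prel} proves a decay estimate that remains valid without a spectral gap. Its blow-up argument adapts one of Fournais and Helffer \cite{FH2}. Section~\ref{sec:flat} treats a straight edge, by the energy splitting and the cost function of \cite{CR1}. Section~\ref{sec:curved} treats curved edges by a weak compactness argument of the kind used in rod theory \cite{MM}. Section~\ref{sec:junction} introduces the junction energy, whose definition is modelled on the corner energy of \cite{CG}. The theorems are proved in Section~\ref{sec:proof}. Energies on graphs related to \eqref{eq:N} are familiar for thin superconducting networks \cite{RS}.

\section{Preliminaries}\label{sec:prel}

\subsection{Scaling}
On $\Omega_\eps=\eps^{-1}\Omega$, let $d(y)=\dist(y,\eps^{-1}\Sigma)$. To a configuration $(\psi,\Ab)$ we associate
\[
u(y)=\psi(\eps y),\qquad A(y)=\eps^{-1}\Ab(\eps y),\qquad h=\eps^{-2}(\curl\Ab-B_0).
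\]
We view $h$ as a function of $x$ or of $y=x/\eps$, but $\|h\|_2$ is always its norm in $L^2(\Omega,dx)$. With $\nabla_A=\nabla-iA$,
\[
\GL(\psi,\Ab)=\int_{\Omega_\eps}\fd(u)\,dy+\|h\|_2^2,\qquad \fd(u)=|\nabla_Au|^2-\lambda|u|^2+\tfrac\lambda2|u|^4 .
\]
The $\curl$--$\Div$ estimate and the trace theorem give
\begin{equation}\label{eq:circ}
\eps^{-2}\Big|\int_\gamma(\Ab-\Fb)\cdot dx\Big|\leq C\|h\|_2 .
\end{equation}
A minimizer satisfies $|u|\leq1$ \cite[Proposition~10.3.1]{FH}. Its Euler--Lagrange equations give
\begin{equation}\label{eq:EL}
-\nabla_A^2u=\lambda(1-|u|^2)u,\qquad|\nabla_y h|=|\im(\bar u\nabla_Au)|\qquad\text{in }\Omega_\eps,
\end{equation}
with the magnetic Neumann condition for $u$, and $h=0$ on $\partial\Omega_\eps$.

\subsection{Decay of the order parameter}
\begin{proposition}\label{prop:decay}
There are $C,\mu>0$ such that, for small $\eps$, every minimizer satisfies
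\[
\|h\|_\infty\leq C,\qquad|u|+|\nabla_Au|\leq C(e^{-\mu d}+\eps).
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Regularity.} By \eqref{eq:EL}, $\|\nabla h\|_{L^2(\Omega_\eps)}\leq\|\nabla_Au\|_{L^2(\Omega_\eps)}\leq C/\eps$. The Sobolev inequality on $\Omega$ then gives $\|\eps^2h\|_{L^4(\Omega_\eps)}\leq C$. So $\curl A$ is bounded in $L^4$ on sets of unit size. On such sets we choose a gauge in which $A$ is divergence free, tangent to the boundary and bounded in $W^{1,4}$. By the $W^{2,4}$ estimates, $u$ is bounded in $C^{1,1/2}$ in this gauge, and
\begin{equation}\label{eq:grad}
|\nabla_Au(y)|\leq C\sup_{|y'-y|<1}|u(y')| .
\end{equation}
In particular $h$ is Lipschitz continuous. Put $\delta=\eps^2\|h\|_\infty$.

\step{Step 2. Blow-up.} We claim that $|u|\leq C(e^{-\mu d}+\sqrt\delta)$ for some $C,\mu>0$. Otherwise, for each $n$ there is a minimizer $u_n$ for which the maximum of $|u_n|/(e^{-d/n}+\sqrt{\delta_n})$ is at least $e^n$. Translate a maximum point to the origin, and put $\varrho_n=|u_n(0)|\leq1$ and $d_n=d(0)$. Then
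\[
d_n\geq n^2,\qquad\varrho_n\geq e^{-d_n},\qquad\delta_n=o(\varrho_n^2),\qquad|u_n(y)|\leq\varrho_ne^{|y|/n}.
\]
After extraction and complex conjugation, the applied field equals a fixed number $B\geq\lambda$ on $\{|y|<d_n\}$, and $\varrho_n\to\varrho$. In the radial gauge, $A=A_B+\mathcal O(\delta_n|y|)$ with $A_B=\frac B2(-y_2,y_1)$. Let $\mathcal H=-\nabla_{A_B}^2$. By \eqref{eq:grad}, a subsequence of $w_n=u_n/\varrho_n$ converges locally uniformly to a solution of
\[
\mathcal Hw=\lambda(1-\varrho^2|w|^2)w\quad\text{in }\R^2,\qquad|w|\leq|w(0)|=1,\qquad|\nabla_{A_B}w|\leq C .
\]

\step{Step 3. The limit vanishes.} Let $\chi=e^{-r|y|}$ with $0<r<1$. Testing the equation with $\chi^2w$ and using $\mathcal H\geq B$, we find
\[
(B-\lambda)\int\chi^2|w|^2+\lambda\varrho^2\int\chi^2|w|^4\leq r^2\int\chi^2|w|^2\leq Cr\Big(\int\chi^2|w|^4\Big)^{1/2}.
\]
Letting $r\to0$ gives $w=0$, unless $B=\lambda$ and $\varrho=0$.

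In that case, write $\mathcal H-B=\mathsf a^*\mathsf a$ and $\mathcal H+B=\mathsf a\mathsf a^*$, where $\mathsf a$ is the annihilation operator. The bounded function $\mathsf aw$ solves $(\mathcal H+B)\mathsf aw=0$, so it vanishes by the same test. Thus $e^{B|y|^2/4}w$ is entire, and the mean value formula gives $\Pi w=w$. Here $\Pi$ is the projector on the lowest Landau level, whose kernel has modulus $\frac B{2\pi}e^{-B|x-y|^2/4}$.

Fix $x$, and test the equation of $w_n$ with $\Pi(\cdot,x)$, cut off smoothly between the radii $d_n/4$ and $d_n/2$. The linear terms contribute $\mathcal O(\delta_n+e^{-cd_n^2})=o(\varrho_n^2)$. Dividing by $\varrho_n^2$, we obtain $\Pi(|w|^2w)=0$ in the limit. Consequently
\[
\int\chi|w|^4=\int|w|^2\bar w\,\big(\chi\Pi w-\Pi(\chi w)\big)\leq Cr\int\chi|w|^4 .
\]
The last step uses $|\chi(x)-\chi(y)|\leq r|x-y|e^{|x-y|}\min(\chi(x),\chi(y))$ and $|w(x)|^3|w(y)|\leq|w(x)|^4+|w(y)|^4$. Again $w=0$. This contradiction proves the claim.

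\step{Step 4. The induced field.} Extend $h$ by zero. By the claim, \eqref{eq:EL} and \eqref{eq:grad}, we have $|\nabla_yh|\leq C(e^{-2\mu d}+\delta)$. Each point of $\overline\Omega$ has a neighbourhood in which any two points are joined by two segments uniformly transverse to all nearby edges. Along such a path, after scaling, the integral of $e^{-2\mu d}$ is bounded. A finite covering and the boundary condition give
\[
\|h\|_\infty\leq C+C\delta/\eps=C+C\eps\|h\|_\infty .
\]
Hence $\|h\|_\infty\leq C$ and $\delta\leq C\eps^2$.
\end{proof}

A family of configurations with $\Ab\in\Hd$ is called \emph{admissible} if $h$ is continuous, $u\in C^1$, and
\[
\|h\|_\infty\leq M,\qquad|u|+|\nabla_Au|\leq Me^{-\mu d}
\]
for some $M,\mu>0$ independent of $\eps$.

With $\mu$ as in Proposition~\ref{prop:decay}, let $\Lambda=\mu^{-1}|\log\eps|$. Choose smooth functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_j|\leq C/\Lambda$, such that $\chi_1=1$ for $d\leq\Lambda$ and $\chi_1=0$ for $d\geq2\Lambda$.

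\begin{corollary}\label{cor:cut}
For minimizers $(\psi,\Ab)$, the family $(\chi_1\psi,\Ab)$ is admissible, and its energy is $\Es+o(\eps)$.
\end{corollary}
\begin{proof}
Admissibility holds because $\eps\leq e^{-\mu d/2}$ for $d\leq2\Lambda$. On $\{d\geq\Lambda\}$ we have $|u|\leq C\eps$. The IMS localization error is therefore $\mathcal O(\Lambda^{-2}\eps^2\cdot\Lambda/\eps)=o(\eps)$. In each face $\curl A$ has a fixed sign and $|\curl A|\geq\lambda-C\eps^2$. Hence $\int\fd(\chi_2u)\geq-C\eps^2\int|\chi_2u|^2\geq-C\eps^2$. Finally, $\chi_1^4+\chi_2^4\leq1$.
\end{proof}

\section{The Straight Edge}\label{sec:flat}
In this section and the next we fix an oriented edge and usually drop the index $\gamma$. We put $\sigma(t)=\operatorname{sgn}B(t)$ and $I_0=I\cap[-1,1]$.

\subsection{The one-dimensional profile}
Let $\beta(\xi)$ be the lowest eigenvalue of $-\partial_t^2+V^2$ on $I$, where $V=\xi+tB$, with the Neumann condition if $I$ is a half-line. Let $\beta=\inf\beta(\xi)$. The edge is active exactly when $\beta<\lambda$.

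We call the edge \emph{trapping} if $I$ is a half-line or $B$ changes sign. On a non-trapping edge, expanding $\int(f'+\sigma Vf)^2\geq0$ gives $\beta\geq\min|B|\geq\lambda$, so the edge is inactive. For trapping edges we use the following known facts:
\begin{equation}\label{eq:spec}
\beta\text{ is attained},\qquad\beta<\min|B|\leq\liminf_{|\xi|\to\infty}\beta(\xi).
\end{equation}
They follow by scaling from \cite[Section~3.2]{FH} for the half-line, and from \cite{AKP} for steps (see also \cite[Section~3.1]{AK22}). We call a trapping edge \emph{critical} if $\beta=\lambda$.

On an active edge the infimum \eqref{eq:1D} is attained. Indeed, a pair $(f,\xi)$ with negative energy satisfies
\[
\int f^2\leq\int\big((\lambda+1-V^2)f^2-\tfrac\lambda2f^4\big)\leq C
\]
uniformly in $\xi$, and its energy is at least $(\beta(\xi)-\lambda)\int f^2$. By \eqref{eq:spec}, $\xi$ stays bounded along a minimizing sequence, and the direct method applies.

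For an active edge, let $(f,\xi)$ be a minimizer with $f>0$, and put $\iota=1$, $\lambda_0=\lambda$. For an inactive trapping edge, let $\beta(\xi)=\beta$, let $f>0$ be the normalized ground state, and put $\iota=0$, $\lambda_0=\beta$. In both cases $f\in C^2(I)$, the functions $f,f'$ have Gaussian decay, and
\begin{equation}\label{eq:f}
-f''+V^2f=(\lambda_0-\iota\lambda f^2)f,\qquad\int_IVf^2=0,\qquad E=-\frac{\iota\lambda}2\int_If^4 .
\end{equation}
We introduce
\[
F(t)=2\int_0^tVf^2,\quad m=\frac F{f^2},\quad p=\frac{f'}f,\quad q=p+\sigma V,\quad G=|B|-\lambda_0+\iota\lambda f^2 .
\]
The function $G$ is positive and bounded. On an active edge, it tends to zero at infinity on a side where $|B|=\lambda$.

\begin{lemma}\label{lem:1D}
On a trapping edge, $F$ vanishes at infinity, $\sigma F\leq0$, and
\begin{equation}\label{eq:m}
|q|\leq CG,\qquad1-|m|\geq cG\jt^{-2}.
\end{equation}
Moreover, for $\varpi\in\{1,G\}$ and $\phi\in H^1_{\rm loc}(I)$,
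\begin{equation}\label{eq:Hardy}
\int_I\varpi f^2|\phi|^2\leq C\int_I\varpi f^2\jt^{-2}|\phi'|^2+C\int_{I_0}|\phi|^2 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1. Positivity of the cost function.} Let $\Xi=f'^2-V^2f^2+\lambda_0f^2-\frac{\iota\lambda}2f^4$. By \eqref{eq:f}, $\Xi'=-BF'$ on each half-line. Hence $F(\pm\infty)=\Xi(0)/B(\pm1)$ at each infinite end of $I$. Since $\int Vf^2=0$, and $B(1)\neq B(-1)$ when $I=\R$, we get $\Xi(0)=0$. So $F$ vanishes at both ends of each half-line, and $\Xi=-BF$. (For the linear problem this vanishing is noted in \cite[Section~4.1]{AK22}.) As $V$ is affine with slope $B$ on each half-line, $\sigma F\leq0$.

The cost function $K=f^2-|F|=f^2+\sigma F$ thus satisfies, for $t\neq0$,
\begin{equation}\label{eq:K}
K'=2f^2q,\qquad|B|\,K/f^2=|B|-\lambda_0+\tfrac{\iota\lambda}2f^2+V^2-p^2 .
\end{equation}
At a critical point of $K$ we have $p^2=V^2$, so $K>0$ there. Since $K(0)>0$ and $K\to0$ at infinity, $K>0$ everywhere.

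\step{Step 2. The tails.} It remains to prove \eqref{eq:m} for large $|t|$. By symmetry we take $t\to+\infty$ and $B>0$. There $f$ is convex and decreasing, so $r=-q$ satisfies $r>-V$. Equation \eqref{eq:f} gives
\[
r'=r(2V+r)-G,\qquad-G'=2\iota\lambda f^2(V+r)\leq2G(V+r).
\]
Let $r_1=r-G/(8V)$. At any large $t$ where $r_1<0$, these relations give
\[
r_1'\leq G\big(\tfrac14-1+\tfrac14+\mathcal O(V^{-2})\big)<0 .
\]
So $r_1$ would decrease from there on. Since $G/V\to0$, we would have $r<0$, and thus $K'>0$, near infinity. This is impossible, because $K$ is positive and tends to $0$. Therefore $r\geq G/(8V)$.

On the other hand, \eqref{eq:K} and $K>0$ give $r(2V+r)=p^2-V^2\leq G$. This bounds $q$, and shows that $|(\log(Gf^2))'|\leq4|p|\leq Ct$. It follows that
\[
K(t)=2\int_t^\infty rf^2\geq\int_t^{t+1/t}\frac{Gf^2}{4V}\geq c\,t^{-2}G(t)f(t)^2 .
\]

\step{Step 3. The Hardy inequality.} For $t\geq T_0$ large, $\varpi$ is non-increasing. So $N(t)=\int_t^\infty\varpi f^2$ satisfies $N\leq\varpi|F|/(2V)\leq\varpi f^2/(2V)$. An integration by parts gives
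\[
\int_{T_0}^T\varpi f^2|\phi|^2\leq N(T_0)|\phi(T_0)|^2+2\int_{T_0}^TN|\phi||\phi'| .
\]
We conclude by the Cauchy--Schwarz inequality and the Poincar\'e inequality on a bounded interval.
\end{proof}

\subsection{An energy identity}
A $C^1$ function $u(s,t)$ on the product of an interval with $I$ is \emph{tame} if $|u|+|\nabla u|\leq Me^{-\mu|t|}$ for some $M,\mu>0$. In estimates on tame functions, constants depend on $M$ and $\mu$, but not on the interval. Put
\[
D_s=\partial_s+itB,\qquad D^\pm=D_s\pm i\sigma\partial_t,\qquad\fd_0(u)=|D_su|^2+|\partial_tu|^2-\lambda|u|^2+\tfrac\lambda2|u|^4 .
\]
On a trapping edge, let $u_0=f(t)e^{i\xi s}$ and $u_*=\iota u_0$, and define
\begin{gather*}
w=u/u_0,\qquad X=u_0\nabla w=\big((\partial_s-i\xi)u,(\partial_t-p)u\big),\qquad Y^\pm=X_1\pm i\sigma X_2,\\
\mathcal Q=|X|^2+2m\im(\overline{X_1}X_2)=(1-|m|)|X|^2+|m||Y^+|^2,\qquad\rho=|u|^2-|u_*|^2,\\
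P[u](s)=\int_I\big(\mathcal Q+(\lambda_0-\lambda)|u|^2+\tfrac\lambda2\rho^2\big)dt .
\end{gather*}
On a non-trapping edge, let $u_*=0$, $m=-\sigma$, $\rho=|u|^2$ and
\[
P[u](s)=\int_I\big(|D^+u|^2+(|B|-\lambda)|u|^2+\tfrac\lambda2\rho^2\big)dt .
\]
In all cases $P\geq0$. We also set $\mathcal B[u](s)=-\int_Im\im(\bar u\partial_tu)\,dt$.

\begin{lemma}\label{lem:id}
For tame $u$,
\begin{equation}\label{eq:id}
\int_I\fd_0(u)\,dt=E+P[u]+\frac d{ds}\mathcal B[u].
\end{equation}
\end{lemma}
\begin{proof}
On a trapping edge, \eqref{eq:f} gives
\[
\fd_0(u)=|X|^2+F'\im(\bar w\partial_sw)+(\lambda_0-\lambda)|u|^2+\tfrac\lambda2\rho^2-\tfrac{\iota\lambda}2f^4+\partial_t(p|u|^2).
\]
In the sense of distributions,
\[
F'\im(\bar w\partial_sw)=2m\im(\overline{X_1}X_2)+\partial_t\big(m\im(\bar uX_1)\big)-\partial_s\big(m\im(\bar u\partial_tu)\big).
\]
On a non-trapping edge $\sigma$ is constant, and
\[
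|D_su|^2+|\partial_tu|^2=|D^+u|^2+|B||u|^2+\sigma\partial_s\im(\bar u\partial_tu)-\sigma\partial_t\im(\bar uD_su).
\]
We integrate in $t$. The boundary terms vanish by tameness, and because $p(0)=m(0)=0$ when $I$ is a half-line.
\end{proof}

On an active edge, applying \eqref{eq:id} to $\tilde fe^{i\tilde\xi s}$ for another minimizer gives $X=0$ and $\rho=0$. So the minimizer of \eqref{eq:1D} is unique. The identity also shows that the barrier energy of \cite{AKP} equals $bE$, as conjectured there. What we need from it is the following control of $u$ by $P$. On a trapping edge, write
\[
\cc(s)=\frac1{|I_0|}\int_{I_0}w(s,t)\,dt,\qquad z=u-\cc u_0 .
\]
Then
\begin{equation}\label{eq:rho}
\rho=(|\cc|^2-\iota)f^2+\re\big(\bar z(u+\cc u_0)\big).
\end{equation}

\begin{lemma}\label{lem:coer}
For tame $u$ on a trapping edge, and for every $s$,
\[
|\cc'|^2+(|\cc|^2-\iota)^2+\int_I\big(|Y^+|^2+G\jt^{-2}|X|^2+G|z|^2+|z|^4\big)dt\leq CP .
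\]
\end{lemma}
\begin{proof}
The bounds on $X$, $Y^+$ and $\cc'$ follow from \eqref{eq:m} and $\mathcal Q\geq\frac12|Y^+|^2$. The bound on $G|z|^2$ follows from \eqref{eq:Hardy} with $\phi=w-\cc$ and the Poincar\'e inequality on $I_0$. Restricting \eqref{eq:rho} to $I_0$ then bounds $|\cc|^2-\iota$. Finally, $|z|^2=\rho-(|\cc|^2-\iota)f^2-2\re(\bar z\cc u_0)$ and $f^2\leq CG$.
\end{proof}

\subsection{Gluing}
\begin{lemma}\label{lem:glue}
Let $u$ be tame on $[1,r+l]\times I$, with $r\geq1$ and $l\geq2$. There are $\theta\in\R$ and a function $\tilde u$, tame with constants depending only on those of $u$, such that $\tilde u=u$ for $s\leq r$, $\tilde u=e^{i\theta}u_*$ for $s\geq r+l$, and
\[
\int_r^\infty P[\tilde u]\leq C\int_r^{r+l}P[u]+Cl^{-2}.
\]
On an active edge, also $|e^{i\theta}-\cc(r+l)|^2\leq C\int_r^{r+l}P[u]$.
\end{lemma}
\begin{proof}
Let $\chi(s)$ decrease smoothly from $1$ to $0$ on $[r,r+l-1]$, with $|\chi'|\leq C/l$. On an active edge take $\tilde u=\cc u_0+\chi z$ there. Then
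\begin{align*}
X[\tilde u]&=\chi X[u]+\big((1-\chi)\cc'u_0+\chi'z,\,0\big),\\
\rho[\tilde u]&=\chi\rho[u]+(1-\chi)(|\cc|^2-1)f^2-\chi(1-\chi)|z|^2 .
\end{align*}
By H\"older's inequality and Lemma~\ref{lem:coer}, $\int|z|^2dt\leq(\int|z|^4)^{1/3}(\int|z|)^{2/3}\leq CP^{1/3}$. Hence
\[
P[\tilde u]\leq C(P+\chi'^2P^{1/3})\leq C(P+|\chi'|^3).
\]
On an inactive edge the same bound holds for $\tilde u=\chi u$, since $\int|u|^4dt\leq CP$, and the proof is complete.

In the active case, let $e^{i\theta}$ be a point of the unit circle nearest to $\cc(r+l)$. On $[r+l-1,r+l]$, Lemma~\ref{lem:coer} gives $\sup|\cc-e^{i\theta}|^2\leq C\int P$. There we take $\tilde u=\tilde\cc u_0$, where $\tilde\cc$ interpolates between $\cc$ and $e^{i\theta}$ by a fixed cut-off. This costs at most $C\int P$.
\end{proof}

\section{The Curved Edge}\label{sec:curved}

\subsection{The Frenet coordinates}
Let $\Psi_\gamma(\tau,t)=\gamma(\tau)+t\nu(\tau)$. The \emph{lens} of $\gamma$ is the set where $t\in I$ and $|t|\leq2c_0\min(\tau,|\gamma|-\tau)$. We fix $c_0>0$ small. Then $\Psi_\gamma$ is injective on the lens with Jacobian at least $\frac12$, the images of different lenses meet only at vertices, and the distance to $\Sigma$ equals $|t|$ on them.

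Let $\phi_\gamma(\tau,t)$ be the circulation of $\Ab$ from $\gamma(0)$ along the edge to $\gamma(\tau)$, and then along the normal to $\Psi_\gamma(\tau,t)$. By Stokes' formula,
\[
\Psi_\gamma^*\Ab-d\phi_\gamma=-\Big(\int_0^t(\curl\Ab)(1-kt')\,dt'\Big)d\tau .
\]
Fix a smooth even function $\zeta$, equal to $1$ on $[-c_0,c_0]$ and supported in $(-2c_0,2c_0)$. Put $L=|\gamma|/\eps$. For an admissible family, the functions
\begin{equation}\label{eq:ugamma}
u_\gamma(s,t)=\zeta\Big(\frac ts\Big)\zeta\Big(\frac t{L-s}\Big)\big(e^{-i\phi_\gamma/\eps^2}\psi\circ\Psi_\gamma\big)(\eps s,\eps t)
\end{equation}
are uniformly tame on $[1,L-1]\times I$. Write $k=k(\eps s)$ and $\mathfrak a=1-\eps kt$. The energy density in the variables $(s,t)$ is
\begin{equation}\label{eq:exp}
\begin{aligned}
&\mathfrak a^{-1}\Big|\Big(\partial_s+i\int_0^t(B+\eps^2h)\mathfrak a\Big)u\Big|^2+\mathfrak a\big(|\partial_tu|^2-\lambda|u|^2+\tfrac\lambda2|u|^4\big)\\
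&\qquad=\fd_0(u)+\eps k\fd_1(u)+\eps^2\big(k^2\fd_2(u)+2\hat h\,j(u)\big)+\mathcal O(\eps^3e^{-c|t|}).
\end{aligned}
\end{equation}
Here $j(u)=\im(\bar uD_su)$ and $\hat h=\int_0^th$, with $h$ extended by zero outside the lens, and
\begin{align*}
\fd_1(u)&=t\big(|D_su|^2-|\partial_tu|^2+\lambda|u|^2-\tfrac\lambda2|u|^4\big)-t^2Bj(u),\\
\fd_2(u)&=|tD_su-\tfrac i2t^2Bu|^2 .
\end{align*}
Note that $E'=\int_I\fd_1(u_*)\,dt$. We set
\[
E''=\int_I\fd_2(u_*)\,dt,\qquad Z[u](s)=\int_I\fd_1(u)\,dt-E' .
\]
Reversing the edge replaces $(s,t,\xi,f(t))$ by $(L-s,-t,-\xi,f(-t))$. It preserves $P$ and changes the signs of $k$, $E'$, $Z$ and $\mathcal B$. At a given point, $\phi_\gamma-\phi_{\bar\gamma}=\int_\gamma\Ab\cdot dx$. So on an active edge
\begin{equation}\label{eq:rev}
w_{\bar\gamma}(L-s,-t)=w_\gamma(s,t)\exp\Big(i\xi L+\frac i{\eps^2}\int_\gamma\Ab\cdot dx\Big).
\end{equation}

\subsection{The term linear in the curvature}
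Put $\mathsf Nu=tD^-u-it^2Bu$. We have
\[
|D_su|^2-|\partial_tu|^2=\re(\overline{D^+u}\,D^-u),\qquad j(u)=\im(\bar uD^+u)-\tfrac\sigma2\partial_t|u|^2 .
\]
An integration by parts on each half-line therefore gives
\begin{equation}\label{eq:d1}
\int_I\fd_1(u)\,dt=\int_I\Big(\re(\overline{D^+u}\,\mathsf Nu)-t(|B|-\lambda)|u|^2-\tfrac\lambda2t|u|^4\Big)dt .
\end{equation}
This form remains useful when $|B|=\lambda$. On a trapping edge, let
\[
g=t(V-\sigma p)-t^2B,\qquad n=\sigma qg-t(|B|-\lambda),\qquad n_0=\int_Inf^2 .
\]
By \eqref{eq:m}, $|n|\leq CG\jt^2$. Since $D^+u=Y^++i\sigma qu$ and $\mathsf Nu=tY^-+igu$, formula \eqref{eq:d1} becomes $Z=\int_I\mathfrak z\,dt$, where
\begin{equation}\label{eq:z}
\mathfrak z=\re(\overline{Y^+}\,\mathsf Nu)+\sigma qt\im(\bar uY^-)+\big(n-\tfrac\lambda2t(|u|^2+|u_*|^2)\big)\rho .
\end{equation}

\begin{lemma}\label{lem:Z}
For tame $u$ we have $|Z|\leq C\sqrt P$. On an active edge,
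\[
\int_{|t|>T}|\mathfrak z|\,dt\leq Ce^{-cT}\sqrt P\qquad(T\geq0).
\]
On an inactive edge,
\[
\big|Z-n_0|\cc|^2\big|\leq C\sqrt P\,\Big(\int_I\jt^4(|u|^2+|\nabla u|^2)\,dt\Big)^{1/2},
\]
where the term $n_0|\cc|^2$ is omitted if the edge is non-trapping.
\end{lemma}
\begin{proof}
On an active edge, insert \eqref{eq:rho} into the term $n\rho$ of \eqref{eq:z}. This gives
\[
|\mathfrak z|\leq Ce^{-c|t|}\big(|Y^+|+G\jt^{-1}|X|+G|z|+|\rho|+\big||\cc|^2-1\big|\big),
\]
and Lemma~\ref{lem:coer} applies. On an inactive trapping edge we make the same substitution and use the Cauchy--Schwarz inequality, noting that $|\cc|^2\leq C\int|u|^2dt$ and $|\cc|^2\leq C\sqrt P$. On a non-trapping edge we use \eqref{eq:d1} directly.
\end{proof}

\subsection{The second-order energy}
On an active edge, let $\mathscr H$ be the real Sobolev space $H^1(I;f^2dt)$. For $\eta\in\R$ and $\omega\in\mathscr H$, define
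\begin{align*}
Q(\eta,\omega)&=\int_If^2\big((\omega'-m\eta)^2+(1-m^2)\eta^2+2\lambda f^2\omega^2\big)dt,\\
\mathcal L(\eta,\omega)&=\int_If^2\big(g(\eta+\sigma\omega')+\sigma qt(\eta-\sigma\omega')+2(n-\lambda tf^2)\omega\big)dt .
\end{align*}
Both are continuous on $\R\times\mathscr H$. The form $Q$ is coercive, by $|m|<1$ and \eqref{eq:Hardy} with $\varpi=1$. Hence there are $S>0$, $\alpha\in\R$ and a multiple $W(k)$ of $k^2$ such that
\begin{equation}\label{eq:W1}
\min_{\omega\in\mathscr H}\big(Q(\eta,\omega)+k\mathcal L(\eta,\omega)\big)+k^2E''=S(\eta-\alpha k)^2+W(k).
\end{equation}
On inactive edges we define
\begin{equation}\label{eq:W2}
W(k)=-\frac{(n_0k)_-^2}{2\lambda\int f^4}\quad\text{if the edge is critical},\qquad W=0\quad\text{otherwise}.
\end{equation}

Let $R_\eps=\eps^{-2/3}$ and $\mathcal I_\eps=[R_\eps,L-R_\eps]$. A uniformly tame family on $\mathcal I_\eps\times I$ has \emph{small excess} if $\int_{\mathcal I_\eps}P\,ds=\mathcal O(\eps)$. We put
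\[
\mathcal F_\eps(u)=\int_{\mathcal I_\eps}\Big(\eps^{-1}P+kZ+\eps k^2\int_I\fd_2(u)\,dt\Big)ds
\]
and
\[
\mathcal F(\Delta)=\int_\gamma W(k)+\frac S{|\gamma|}\Big(\Delta-\alpha\int_\gamma k\Big)^2 .
\]
On inactive edges the last term is omitted, and $\Delta$ plays no role.

\begin{proposition}\label{prop:edge}
Let $u=u_\eps$ have small excess.
\begin{enumerate}
\item Let $\mathfrak p(u)$ be one of $\fd_0(u)$, $\fd_2(u)$, $\bar uD_su$, $\bar u\partial_tu$. Then
\[
\eps\int_{\mathcal I_\eps}\int_I\jt\,|\mathfrak p(u)-\mathfrak p(u_*)|\,dt\,ds\to0 .
\]
\item $\mathcal F_\eps(u)\geq\mathcal F(\Delta_\eps)-o(1)$. Here, on an active edge, $\cc$ does not vanish for small $\eps$, and $\Delta_\eps$ is the increment of its argument over $\mathcal I_\eps$.
\end{enumerate}
Conversely, let $\Delta_\eps\to\Delta$ and $\delta>0$ be given. There is a family with small excess, equal to $u_*$ for $s\leq c/\eps$ and to $e^{i\Delta_\eps}u_*$ for $s\geq L-c/\eps$, such that $\limsup\mathcal F_\eps\leq\mathcal F(\Delta)+\delta$.
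\end{proposition}
\begin{proof}
\emph{Step 1. Proof of (1).} By tameness it suffices to consider $|t|\leq T$. On an active edge the integrand is then at most $C_T(|X|+|\rho|)$, and Lemma~\ref{lem:coer} applies. On an inactive edge, $\iint|u|^4=\mathcal O(\eps)$ gives $\eps\iint|u|^2\to0$. By \eqref{eq:id}, also $\eps\iint(|D_su|^2+|\partial_tu|^2)\to0$. By tameness, these limits persist with polynomial weights in $t$.

In particular, the last term of $\mathcal F_\eps$ tends to $E''\int_\gamma k^2$.

\step{Step 2. Inactive edges.} By Step 1 and Lemma~\ref{lem:Z}, $\int|Z-n_0|\cc|^2|\,ds\to0$. This settles non-trapping edges. On a trapping edge with $\beta>\lambda$ we have $|\cc|^2\leq CP$, so $\int|Z|\to0$ as well. In both cases $u=0$ gives the converse.

On a critical edge, $\iint|z|^2=\mathcal O(\eps)$, because $\inf G>0$. Also $\sup|u|\to0$, because $u$ is uniformly Lipschitz and $\iint|u|^4\to0$. By \eqref{eq:rho}, the $L^2$ norm of $|u|^2-|\cc|^2f^2$ is $o(\sqrt\eps)$. Therefore
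\[
\mathcal F_\eps(u)\geq\int_{\mathcal I_\eps}\Big(\frac{\lambda\int f^4}{2\eps}|\cc|^4+n_0k|\cc|^2\Big)ds-o(1)\geq\int_\gamma W(k)-o(1).
\]
For the converse take $u=\sqrt\eps\,r(\eps s)u_0$ with $r\in C_c^\infty(0,|\gamma|)$ real. Then $\mathcal F_\eps\to\int_\gamma(\frac\lambda2r^4\int f^4+n_0kr^2)$, and we let $r^2$ approximate $(n_0k)_-/(\lambda\int f^4)$.

\step{Step 3. Active edges: compactness.} For bounded $t$, the functions $|w|^2-1$ and $w-\cc$ are uniformly Lipschitz and tend to $0$ in $L^2(ds\,dt)$. Hence they tend to $0$ uniformly. Consider
\[
\eta_\eps=\eps^{-1}\im(\bar w\partial_sw),\qquad\omega_\eps=(|w|^2-1)/(2\eps)
\]
as functions of $(\tau,t)=(\eps s,t)$, extended by zero to $0<\tau<|\gamma|$. By Lemma~\ref{lem:coer}, $\eta_\eps$, $\omega_\eps$ and $\partial_t\omega_\eps$ are bounded in $L^2(\{|t|<T\})$ for each $T$. Along a subsequence they converge weakly to $\eta$, $\omega$ and $\partial_t\omega$. In the sense of distributions,
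\[
\partial_t\eta_\eps=\partial_\tau\im(\bar w\partial_tw)-2\eps^{-1}\im(\overline{\partial_sw}\,\partial_tw)\to0,
\]
because $\nabla_{s,t}w=\mathcal O(\eps)$ in $L^2_{\rm loc}(d\tau\,dt)$. So $\eta$ depends only on $\tau$. For fixed $t$, the increment of $\arg w$ over $\mathcal I_\eps$ is $\int\eta_\eps|w|^{-2}d\tau$, and it equals $\Delta_\eps+o(1)$. Averaging over $I_0$ gives $\Delta_\eps\to\int_\gamma\eta$.

\step{Step 4. Active edges: the energy.} We separate real and imaginary parts of $\bar w\nabla w$. The part of $\mathcal Q$ involving $\re(\bar w\partial_sw)$ and $\im(\bar w\partial_tw)$ is non-negative, since $|m|\leq1$. Thus
\[
|w|^2\mathcal Q\geq\eps^2f^2\big(\eta_\eps^2+(\partial_t\omega_\eps)^2-2m\eta_\eps\partial_t\omega_\eps\big).
\]
Moreover,
\[
\rho=2\eps f^2\omega_\eps,\qquad\im(\bar uY^\pm)=\eps f^2(\eta_\eps\pm\sigma\partial_t\omega_\eps).
\]
By \eqref{eq:z}, on $|t|<T$ the function $\mathfrak z$ is therefore $\eps$ times the integrand of $\mathcal L(\eta_\eps,\omega_\eps)$, up to $\mathcal O_T(|X|^2+\rho^2)$. By Lemma~\ref{lem:Z}, the region $|t|>T$ contributes $\mathcal O(e^{-cT})$ to $\int kZ\,ds$.

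We let $\eps\to0$ and then $T\to\infty$. Weak lower semicontinuity shows first that $\int_\gamma Q(\eta,\omega)<\infty$, so that $\omega\in L^2(0,|\gamma|;\mathscr H)$ by \eqref{eq:Hardy}. It then gives
\[
\liminf\mathcal F_\eps(u)\geq\int_\gamma\big(Q(\eta,\omega)+k\mathcal L(\eta,\omega)+k^2E''\big)\geq\mathcal F\Big(\int_\gamma\eta\Big).
\]
The last inequality follows from \eqref{eq:W1} and the Cauchy--Schwarz inequality. Since the argument applies to every subsequence, (2) follows.

For the converse, take $\eta\in C_c^\infty(0,|\gamma|)$ with integral $\Delta$, and $\omega\in C_c^\infty((0,|\gamma|)\times I)$. Let $\vartheta(0)=0$ and $\vartheta'=\eta+(\Delta_\eps-\Delta)\eta_0$, where $\eta_0\in C_c^\infty(0,|\gamma|)$ has integral one. For
\[
u=e^{i\vartheta(\eps s)}\big(1+\eps\omega(\eps s,t)\big)u_0
\]
we have $P=\eps^2Q(\vartheta',\omega)+\mathcal O(\eps^3)$ and $Z=\eps\mathcal L(\vartheta',\omega)+\mathcal O(\eps^2)$. By density we can make $\eta-\alpha k$ close to a constant in $L^2$, and $\omega$ close to the minimizer in \eqref{eq:W1}.
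\end{proof}

\section{The Junction Energy}\label{sec:junction}

\subsection{Coordinates and gauge at a vertex}
Place a vertex $v$ at the origin. The tangent cone $\mathcal C_v$ of $\overline\Omega$ is the plane or a half-plane. Each $\gamma\ni v$ defines Cartesian coordinates $(s,t)$ in the frame $(\gamma'(0),\nu(0))$, and a \emph{leg} $\{s\geq0,\ t=0\}$. The legs divide $\mathcal C_v$ into sectors, on which $B_0$ induces a piecewise constant field $B_v$. Let
\[
\zeta_\gamma=\zeta(t/s)\mathbf 1_{s>0},\qquad\chi_\gamma=\zeta(t/(3s))\mathbf 1_{s>0}.
\]
For small $c_0$ the supports of the $\chi_\gamma$ meet only at the origin. Define
\[
\Psi_v(y)=y+\sum_{\gamma\ni v}\chi_\gamma(y)\big(\Psi_\gamma(s,t)-y\big).
\]
This is a $C^{1,1}$ diffeomorphism near $0$ which maps legs to edges. We have $D\Psi_v=\mathrm{Id}+D\Psi^{(2)}+\mathcal O(|y|^2)$, where $\Psi^{(2)}$ is homogeneous of degree two and linear in the curvatures $k_\gamma(0)$.

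Let $\phi_0(y)$ be the circulation of $\Psi_v^*\Ab$ along $[0,y]$, and let $\phi_v=\phi_0+\sum\chi_\gamma(\phi_\gamma-\phi_0)$. Put $\mathsf b=((\curl\Ab)\circ\Psi_v)\det D\Psi_v$. Stokes' formula gives $\Psi_v^*\Ab-d\phi_v=\mathbb A[\mathsf b]$, where
\[
\mathbb A[\mathsf b]=\Big(1-\sum_{\gamma\ni v}\chi_\gamma\Big)\Big(\int_0^1\mathsf b(ry)\,r\,dr\Big)(y_1dy_2-y_2dy_1)-\sum_{\gamma\ni v}\Big(\chi_\gamma\Big(\int_0^t\mathsf b\Big)ds+\mathsf f_\gamma\,d\chi_\gamma\Big).
\]
Here $\mathsf f_\gamma$ is the signed flux of $\mathsf b$ through the triangle with corners $0$, $(s,0)$, $(s,t)$. The form $\mathbb A[\mathsf b]$ is continuous, linear in $\mathsf b$ and compatible with dilations. It is bounded by $C\dist(y,\text{legs})\sup_{|y'|\leq|y|}|\mathsf b|$. On the support of $\zeta_\gamma$, the chart and the gauge are those of Section~\ref{sec:curved}.

A $C^1$ function on $\mathcal C_v$, or on its intersection with a disc, is \emph{tame} if $|U|+|\nabla U|\leq Me^{-\mu\dist(y,\text{legs})}$. For an admissible family and a small fixed $r_0$, the functions
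\[
U^\eps_v(y)=\big(e^{-i\phi_v/\eps^2}\psi\circ\Psi_v\big)(\eps y),\qquad|y|\leq2r_0/\eps,
\]
are uniformly tame. Since $\mathsf b(\eps y)=B_v(1+\eps\Div\Psi^{(2)})+\mathcal O(\eps^2(1+|y|)^2)$, the energy density in the variable $y$ has the form
\begin{equation}\label{eq:expv}
\fd^v_0(U)+\eps\fd^v_1(U)+\mathcal O\big(\eps^2(1+|y|)^4(|U|^2+|\nabla U|^2)\big).
\end{equation}
Here $\fd_0^v(U)=|(\nabla-i\mathbb A[B_v])U|^2-\lambda|U|^2+\frac\lambda2|U|^4$. The density $\fd_1^v$ is linear in the curvatures and independent of $\eps$ and $h$.

Write $U_\gamma=\zeta_\gamma U$, which is tame on $[1,\infty)\times I$ when $U$ is tame. Let
\[
\mathfrak r_i(U)=\fd_i^v(U)-\sum_{\gamma\ni v}\mathbf 1_{s>1}\,\fd^v_i(U_\gamma),\qquad i=0,1 .
\]
These densities vanish on the sets $\{s>1,\ |t|<c_0s\}$. So they are $\mathcal O(e^{-c|y|})$ for tame $U$.

\subsection{The renormalized energy}
For tame $U$ and $1\leq R\leq\infty$, set
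\[
\mathcal J_R(U)=\int_{|y|<R}\mathfrak r_0(U)+\sum_{\gamma\ni v}\Big(\int_1^RP[U_\gamma]\,ds-E_\gamma-\mathcal B[U_\gamma](1)\Big)\in(-\infty,+\infty].
\]
We call $U\in C^1(\mathcal C_v)$ \emph{standard} if it equals $\sum_\gamma e^{i\theta_\gamma}\zeta_\gamma u_*^\gamma$ outside a compact set, for some constants $\theta_\gamma$. The junction energy is
\begin{equation}\label{eq:Jv}
J_v=\inf_{U\text{ standard}}\ \lim_{R\to\infty}\Big(\int_{|y|<R}\fd_0^v(U)-R\sum_{\gamma\ni v}E_\gamma\Big)=\inf_{U\text{ standard}}\mathcal J_\infty(U).
\end{equation}
The second equality follows from \eqref{eq:id}. We let $\mathcal M_v$ be the set of tame $U$ on $\mathcal C_v$ with $\mathcal J_\infty(U)=J_v$. In Section~\ref{sec:proof} we show that $J_v>-\infty$ and $\mathcal M_v\neq\emptyset$.

Lemma~\ref{lem:glue} turns a tame function into a standard one, as follows. Let $[r,r+l]\subset[R,2R]$ with $l\geq2$, and let $\tilde u_\gamma$ be obtained from $U_\gamma$ by that lemma. Let $\chi$ be a smooth cut-off, equal to $1$ for $|y|\leq R/2$ and to $0$ for $|y|\geq R$. Put
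\[
\tilde U=\chi U+(1-\chi)\sum_{\gamma\ni v}\zeta_\gamma\tilde u_\gamma .
\]
Then $\tilde U$ is standard, and $\tilde U_\gamma=\tilde u_\gamma$ except where $|y|>R/2$ and $|t|>c_0s$. By tameness,
\begin{equation}\label{eq:glueU}
J_v\leq\mathcal J_\infty(\tilde U)\leq\mathcal J_{2R}(U)+C\sum_{\gamma\ni v}\int_r^{r+l}P[U_\gamma]+Cl^{-2}.
\end{equation}

\begin{lemma}\label{lem:junction}
Suppose that $J_v$ is finite. If $R\geq1$ and $U$ is tame on $\mathcal C_v\cap\{|y|\leq2R\}$, then
\[
\mathcal J_R(U)\geq J_v-CR^{-2},
\]
where $C$ depends on the tameness constants but not on $R$.
\end{lemma}
\begin{proof}
Let $D(R')=J_v-\mathcal J_{R'}(U)$ for $R'\leq R$. It is bounded above by a constant. Fix an integer $N$, and let $2N\leq R'\leq R/2$. We have
\[
\sum_{\gamma\ni v}\int_{R'}^{2R'}P[U_\gamma]=D(R')-D(2R')+\mathcal O(e^{-cR'}).
\]
Divide $[R',2R']$ into $N$ equal intervals, and apply \eqref{eq:glueU} to the one that contributes least to this sum. For $N$ large enough, we get
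\[
D(2R')\leq\tfrac17\big(D(R')-D(2R')\big)+CR'^{-2}.
\]
Hence $D(2R')\leq\frac18D(R')+CR'^{-2}$. Since $\frac18<\frac14$, iteration gives the result.
\end{proof}

Suppose that $J_v$ is finite, and let $U\in\mathcal M_v$. The lemma and a dyadic summation give
\begin{equation}\label{eq:tailU}
\int_R^\infty P[U_\gamma]\leq CR^{-2},\qquad\int_R^\infty\sqrt{P[U_\gamma]}\leq CR^{-1/2}.
\end{equation}
For tame $U$, let
\[
\mathcal R^\eps_R(U)=\int_{|y|<R}\mathfrak r_1(U)+\sum_{\gamma\ni v}\Big(\int_1^Rk_\gamma(\eps s)Z[U_\gamma]\,ds-k_\gamma(0)E'_\gamma\Big).
\]
By \eqref{eq:tailU} and Lemmas~\ref{lem:coer} and~\ref{lem:Z}, the following are well defined for $U\in\mathcal M_v$ and active $\gamma\ni v$:
\begin{equation}\label{eq:thetaR}
\mathcal R_v(U)=\mathcal R^0_\infty(U),\qquad e^{i\theta_\gamma(U)}=\lim_{s\to\infty}\cc[U_\gamma](s).
\end{equation}

\section{Proof of the Main Results}\label{sec:proof}

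\subsection{Decomposition of the energy}
Put
\[
E^{\rm edge}_\eps=\eps^{-1}\sum_\gamma|\gamma|E_\gamma+\sum_\gamma E'_\gamma\int_\gamma k .
\]
Let $h_*$ equal $\frac12F_\gamma(t)$ on the part $s\in\mathcal I_\eps$ of the lens of each active edge, and $0$ elsewhere. Then $\|h_*\|_2^2=\eps E_{\rm mag}+o(\eps)$.

\begin{lemma}\label{lem:dec}
For an admissible family and $1\leq R\leq r_0/\eps$,
\begin{equation}\label{eq:dec1}
\begin{aligned}
\GL={}&E_\eps^{\rm edge}+\sum_v\big(\mathcal J_R+\eps\mathcal R^\eps_R\big)(U^\eps_v)+\sum_\gamma\int_R^{L-R}\big(P+\eps kZ\big)[u_\gamma]\,ds\\
&+\|h\|_2^2+\mathcal O(\eps+e^{-cR}).
\end{aligned}
\end{equation}
If all the $u_\gamma$ have small excess, then
\begin{equation}\label{eq:dec2}
\begin{aligned}
\GL={}&E_\eps^{\rm edge}+\sum_v\big(\mathcal J_{R_\eps}+\eps\mathcal R^\eps_{R_\eps}\big)(U^\eps_v)+\eps\sum_\gamma\mathcal F_\eps(u_\gamma)\\
&-\eps E_{\rm mag}+\|h-h_*\|_2^2+o(\eps).
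\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Subtract from the energy density of $\psi$ the densities of the $u_\gamma$ on $1<s<L-1$. In the chart at $v$ we have $u_\gamma=\zeta_\gamma U_v^\eps$, so by \eqref{eq:expv} the difference is $\mathfrak r_0+\eps\mathfrak r_1+\mathcal O(\eps^2e^{-c|y|})$. Outside these charts it is $\mathcal O(e^{-c/\eps})$.

To the densities of the $u_\gamma$ we apply \eqref{eq:exp} and \eqref{eq:id}. We assign to each vertex the adjacent intervals of length $R-1$ and the boundary terms $\mathcal B$, using the reversed edge at $s=L$. The omitted unit intervals produce the terms $-E_\gamma$ in $\mathcal J_R$ and $-k_\gamma(0)E_\gamma'$ in $\mathcal R_R^\eps$. We obtain \eqref{eq:dec1}, with the more precise remainder
\[
\eps^2\sum_\gamma\int_1^{L-1}\!\!\int_I\big(k^2\fd_2(u_\gamma)+2\hat h\,j(u_\gamma)\big)dt\,ds+\mathcal O(\eps^2+e^{-cR}).
\]
Now take $R=R_\eps$. The last integral can be restricted to $\mathcal I_\eps$ at the cost $\mathcal O(\eps^2R_\eps)=o(\eps)$. Since $|\hat h|\leq C|t|$, Proposition~\ref{prop:edge}(1) allows us to replace $2j(u_\gamma)$ by $2j(u_*)$. This equals $F'$ on active edges and $0$ on the others. As $\int\hat hF'dt=-\int hF\,dt$, the terms containing $\hat h$ sum to $-2\int_\Omega hh_*\,dx+o(\eps)$. Completing the square gives \eqref{eq:dec2}.
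\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It suffices to show that every sequence $\eps\to0$ has a subsequence along which the assertions hold. We may therefore assume that $\Phi^\eps\to\Phi$ modulo $2\pi$, and we extract further subsequences freely.

\step{Step 1. Trial states.} Choose a continuous, uniformly bounded $h$ with $\|h-h_*\|_2^2=o(\eps)$. Let $\Ab\in\Hd$ satisfy $\curl\Ab=B_0+\eps^2h$. At each vertex, suppose we are given a uniformly tame family of standard states, which have their limiting form for $|y|\geq2R_\eps$, with convergent phases $\theta_\gamma$. On each active edge choose
\[
\Delta_\eps\equiv\theta_{\bar\gamma}-\theta_\gamma-\xi_\gamma L-\eps^{-2}\int_\gamma\Ab\cdot dx\pmod{2\pi}
\]
as close as possible to $\alpha_\gamma\int_\gamma k$. On each edge take the function given by the converse part of Proposition~\ref{prop:edge}, and multiply it by $e^{i\theta_\gamma}$ and by the cut-offs in \eqref{eq:ugamma}.

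By \eqref{eq:rev}, these functions match the vertex states. Together they define an admissible family $(\psi,\Ab)$. We use it only for vertex states that equal $e^{i\theta_\gamma}u_*^\gamma$ where $s\geq R_\eps$ and $|t|\leq c_0s$. On $\mathcal I_\eps$ the cut-offs act only where $|t|\geq c_0R_\eps$, so their effect is exponentially small, and \eqref{eq:dec2} applies. Using fixed standard states and taking the infimum over them, we get
\begin{equation}\label{eq:up0}
\limsup\,(\Es-E^{\rm edge}_\eps)\leq\sum_vJ_v .
\end{equation}

\step{Step 2. Existence of junction minimizers.} Let $U_v^\eps$ and $u_\gamma$ now be associated with the truncated minimizers of Corollary~\ref{cor:cut}. Put
\[
\mathcal T(R)=\sum_\gamma\int_R^{L-R}P\,ds,\qquad\mathcal S=\sum_\gamma\int_1^{L-1}\sqrt P\,ds .
\]
Then $\eps\mathcal S\leq C(\eps\mathcal T(1))^{1/2}$. By \eqref{eq:dec1} and Lemma~\ref{lem:Z},
\begin{equation}\label{eq:low0}
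\Es-E_\eps^{\rm edge}\geq\sum_v\mathcal J_R(U_v^\eps)+\mathcal T(R)+\|h\|_2^2-C\eps(1+\mathcal S)-Ce^{-cR}.
\end{equation}
Take $R=1$ and compare with \eqref{eq:up0}. We find that every $J_v$ is finite, that $\mathcal T(1)\leq C$, and that $\eps\mathcal S\to0$.

By Step 1 of the proof of Proposition~\ref{prop:decay}, the functions $U_v^\eps$ and their covariant gradients are locally equicontinuous. The potentials converge locally uniformly to $\mathbb A[B_v]$. So a subsequence of $U_v^\eps$ converges in $C^1_{\rm loc}$ to a tame function $U_v^0$. Letting $\eps\to0$ and then $R\to\infty$ in \eqref{eq:low0}, we get $\sum\mathcal J_\infty(U_v^0)\leq\sum J_v$. By Lemma~\ref{lem:junction}, $U^0_v\in\mathcal M_v$ for every $v$.

\step{Step 3. The upper bound.} Fix arbitrary $U_v\in\mathcal M_v$. Let $\tilde U_v$ be the standard states in \eqref{eq:glueU} with $R=r=l=R_\eps/2$. By \eqref{eq:tailU},
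\[
\mathcal J_{R_\eps}(\tilde U_v)\leq J_v+CR_\eps^{-2}=J_v+o(\eps).
\]
By Lemmas~\ref{lem:glue} and~\ref{lem:Z}, the integral of $|Z|$ over the gluing interval is $\mathcal O(R_\eps^{-1/2})$. Hence $\mathcal R^\eps_{R_\eps}(\tilde U_v)\to\mathcal R_v(U_v)$ by dominated convergence. The phases of $\tilde U_v$ tend to $\theta_\gamma(U_v)$.

We use these states in Step 1. There $\|h\|_2\to0$, so by \eqref{eq:circ}, $|\Delta_\eps-\alpha_\gamma\int_\gamma k|$ tends to the distance appearing in \eqref{eq:N}. We apply \eqref{eq:dec2}, let $\delta\to0$ in Proposition~\ref{prop:edge}, and take the infimum over the $U_v$. This gives
\begin{equation}\label{eq:up}
\limsup\frac1\eps\Big(\Es-E_\eps^{\rm edge}-\sum_vJ_v\Big)\leq\sum_\gamma\int_\gamma W_\gamma(k)-E_{\rm mag}+\mathcal N(\Phi).
\end{equation}

\step{Step 4. Estimates on minimizers.} We return to the truncated minimizers. Combining \eqref{eq:low0}, \eqref{eq:up} and Lemma~\ref{lem:junction}, we get
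\[
\mathcal T(R)+\|h\|_2^2\leq CR^{-2}+C\eps(1+\mathcal S),\qquad1\leq R\leq r_0/\eps .
\]
Summing over the dyadic values of $R$ in this range,
\[
\mathcal S\leq C\sum_R\sqrt{R\,\mathcal T(R)}\leq C+C\sqrt{1+\mathcal S}.
\]
So $\mathcal S\leq C$. It follows that
\begin{equation}\label{eq:apriori}
\mathcal T(R)\leq C(R^{-2}+\eps),\qquad\|h\|_2^2\leq C\eps,\qquad\mathcal J_{R_\eps}(U_v^\eps)=J_v+\mathcal O(\eps).
\end{equation}
In particular, the $u_\gamma$ have small excess. Another dyadic summation gives, at each end of each edge,
\[
\int_R^{R_\eps}\sqrt P\,ds\leq C(R^{-1/2}+\eps^{1/6}).
\]
Recall that $|Z|\leq C\sqrt P$, and that $|\cc'|\leq C\sqrt P$ on active edges. The local convergence $U_v^\eps\to U_v^0$ therefore implies
\begin{equation}\label{eq:conv}
\mathcal R^\eps_{R_\eps}(U_v^\eps)\to\mathcal R_v(U_v^0),\qquad\cc[u_\gamma](R_\eps)\to e^{i\theta_\gamma(U_v^0)}\quad\text{for active }\gamma\ni v .
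\end{equation}

\step{Step 5. The lower bound.} On an active edge from $v$ to $v'$, \eqref{eq:conv}, \eqref{eq:rev} and \eqref{eq:circ} give
\[
\Delta_\eps-\alpha_\gamma\int_\gamma k\equiv\theta_{\bar\gamma}(U^0_{v'})-\theta_\gamma(U_v^0)-\Phi_\gamma+o(1)\pmod{2\pi}.
\]
By Lemma~\ref{lem:junction}, $\mathcal J_{R_\eps}(U_v^\eps)\geq J_v-o(\eps)$. We insert these facts and Proposition~\ref{prop:edge}(2) into \eqref{eq:dec2}:
\[
\frac1\eps\Big(\Es-E_\eps^{\rm edge}-\sum_vJ_v\Big)\geq\sum_\gamma\int_\gamma W_\gamma(k)-E_{\rm mag}+\mathcal N^0+\frac1\eps\|h-h_*\|_2^2-o(1).
\]
Here $\mathcal N^0\geq\mathcal N(\Phi)$ is the finite value of the expression in braces in \eqref{eq:N} at $(U_v^0)$. Comparison with \eqref{eq:up} shows that $\mathcal N(\Phi)=\mathcal N^0$ and $\|h-h_*\|^2_2=o(\eps)$.

The function $\mathcal N$ is an infimum of periodic functions with a common Lipschitz constant, and it is finite at one point. So it is finite and Lipschitz everywhere, and $\mathcal N(\Phi^\eps)\to\mathcal N(\Phi)$. This proves \eqref{eq:main}.

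Finally, testing the first equation in \eqref{eq:EL} with $u$ gives $\Es=-\frac{\kappa^2}2\int|\psi|^4+\|h\|_2^2$. Since $\|h\|_2^2=\eps E_{\rm mag}+o(\eps)$, we obtain \eqref{eq:L4}.\qed

\begin{rem}\label{rem:sharp}
At an auxiliary vertex on a smooth active curve, the Frenet chart and gauge have all the properties of $\Psi_v$ and $\phi_v$ that we used, so we may take them instead. Then \eqref{eq:id} gives $\mathcal J_\infty(U)=\int_\R P[U]$. Hence $J_v=0$, $\mathcal M_v=\{e^{i\theta}u_*\}$ and $\mathcal R_v=0$, and the two limiting phases coincide.

Suppose that the active edges form a single smooth closed curve $\gamma$ carrying only auxiliary vertices. This happens in the two-phase case when $a\in(-1,0)$, $\overline{\Omega_1}\subset\Omega$ and $\beta_a^{-1}<b<(|a|\Theta_0)^{-1}$. Minimizing over the phases gives
\[
\mathcal N(\Phi^\eps)=S_\gamma|\gamma|^{-1}\dist(\Phi_\gamma^\eps,2\pi\Z)^2 .
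\]
By Lemma~\ref{lem:1D}, $V$ changes sign on each half-line, so $\xi_\gamma\neq0$. Thus $|\Phi^\eps_\gamma|\to\infty$ continuously, and the coefficient of $\eps$ in \eqref{eq:main} has no limit.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:loc}}
We view $\varphi$ as a function of $y$, so that $\nabla\varphi=\mathcal O(\eps)$. Test the first equation in \eqref{eq:EL} with $\varphi\chi_1^2u$. Since $|u|\leq C\eps$ where $\chi_1\neq1$, we get
\[
-\frac{\kappa^2}2\int_\Omega|\psi|^4\varphi\,dx=\int_{\Omega_\eps}\Big(\varphi\,\fd(\chi_1u)+\frac12\nabla\varphi\cdot\nabla|\chi_1u|^2\Big)dy+o(1).
\]
We decompose the right side as in Lemma~\ref{lem:dec}. Along an edge,
\[
\varphi=\varphi_0(\eps s)+\eps t\varphi_1(\eps s)+\mathcal O(\eps^2t^2),
\]
where $\varphi_0$ and $\varphi_1$ are the restrictions of $\varphi$ and $\partial_\nu\varphi$ to $\gamma$. Up to $o(1)$, the right side is $\sum_v\varphi(v)\int\mathfrak r_0(U_v^\eps)$ plus the sum over the edges of
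\begin{multline*}
\int_1^{L-1}\varphi_0\Big(E+P+\frac{d\mathcal B}{ds}+\eps k(E'+Z)\Big)ds\\
+\eps\int_1^{L-1}\!\!\int_I\Big(\varphi_1\big(t\fd_0(u_\gamma)+\tfrac12\partial_t|u_\gamma|^2\big)+\tfrac12\varphi_0'\,\partial_s|u_\gamma|^2\Big)dt\,ds .
\end{multline*}
In the first integral, $\eps\int|Z|\leq C\eps\mathcal S\to0$. By \eqref{eq:apriori}, $\int\varphi_0P$ is the sum over the two ends of $\varphi(v)\int_1^{R_\eps}P$, up to $o(1)$. We integrate the term $d\mathcal B/ds$ by parts. Only the boundary terms survive, because $\eps\int|\mathcal B|\to0$ by Proposition~\ref{prop:edge}(1). So the first integrals and the terms with $\mathfrak r_0$ add up to
\[
\sum_\gamma\int_\gamma\Big(\frac{E_\gamma}\eps+E'_\gamma k\Big)\varphi+\sum_v\varphi(v)\mathcal J_{R_\eps}(U_v^\eps)+o(1),
\]
and $\mathcal J_{R_\eps}(U_v^\eps)\to J_v$ by \eqref{eq:apriori}.

By Proposition~\ref{prop:edge}(1), the second integral tends to $\int_\gamma\partial_\nu\varphi$ multiplied by
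\[
\int_I\big(t\fd_0(u_*)+f_\gamma f_\gamma'\big)dt=-\frac\lambda2\int_Itf_\gamma^4\,dt .
\]
The last equality uses $\fd_0(u_*)=(f_\gamma f_\gamma')'-\frac\lambda2f_\gamma^4$. Multiplying by $-2$ completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{A1} W. Assaad, The breakdown of superconductivity in the presence of magnetic steps, arXiv:1903.04847.
\bibitem{A2} W. Assaad, Magnetic steps on the threshold of the normal state, \emph{J. Math. Phys.} 61 (2020); arXiv:2004.14449.
\bibitem{AK16} W. Assaad and A. Kachmar, The influence of magnetic steps on bulk superconductivity, \emph{Discrete Contin. Dyn. Syst.} 36 (2016); arXiv:1511.08562.
\bibitem{AK22} W. Assaad and A. Kachmar, Lowest energy band function for magnetic steps, \emph{J. Spectr. Theory} 12 (2022), 813--833.
\bibitem{AKP} W. Assaad, A. Kachmar and M. Persson-Sundqvist, The distribution of superconductivity near a magnetic barrier, \emph{Comm. Math. Phys.} 366 (2019); arXiv:1709.09855.
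\bibitem{CG} M. Correggi and E. L. Giacomelli, Effects of corners in surface superconductivity, \emph{Calc. Var. Partial Differential Equations} 60 (2021); arXiv:1908.10112.
\bibitem{CR1} M. Correggi and N. Rougerie, On the Ginzburg--Landau functional in the surface superconductivity regime, \emph{Comm. Math. Phys.} 332 (2014); arXiv:1309.2268.
\bibitem{CR2} M. Correggi and N. Rougerie, Boundary behavior of the Ginzburg--Landau order parameter in the surface superconductivity regime, \emph{Arch. Ration. Mech. Anal.} 219 (2016); arXiv:1406.2259.
\bibitem{CR3} M. Correggi and N. Rougerie, Effects of boundary curvature on surface superconductivity, \emph{Lett. Math. Phys.} 106 (2016).
\bibitem{FH} S. Fournais and B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, 2010.
\bibitem{FH2} S. Fournais and B. Helffer, Bulk superconductivity in Type II superconductors near the second critical field, \emph{J. Eur. Math. Soc.} 12 (2010); arXiv:0802.1979.
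\bibitem{FK} S. Fournais and A. Kachmar, Nucleation of bulk superconductivity close to critical magnetic field, \emph{Adv. Math.} 226 (2011); arXiv:0909.5451.
\bibitem{MM} M. G. Mora and S. M\"uller, Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} 18 (2003).
\bibitem{Pan} X.-B. Pan, Surface superconductivity in applied magnetic fields above $H_{C_2}$, \emph{Comm. Math. Phys.} 228 (2002).
\bibitem{RS} J. Rubinstein and M. Schatzman, On multiply connected mesoscopic superconducting structures, \emph{S\'emin. Th\'eor. Spectr. G\'eom.} 15 (1996--1997), 207--220.
\end{thebibliography}
\end{document}
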